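\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title[The thermodynamic limit of wetting models]{A short proof of the thermodynamic limit\\ for wetting models in (1+1)--dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caravenna, Giacomin and Zambotti on the infinite volume limit of continuous and discrete wetting models. Instead of computing the asymptotic behavior of the partition function in each regime, we bound a ratio of two partition functions from below. One argument gives convergence in the localized, critical and strictly delocalized regimes and identifies the limit as an explicit Doob transform. No renewal theorem is needed, and the only asymptotic estimate we import is the local limit theorem for the unconditioned walk.
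\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

A wetting model describes an interface that cannot cross a wall and is rewarded for touching it. We work in the framework of \cite{CGZ}. Its data are a measure $\mu$ on $\R$ and a potential $V:\R\to\R\cup\{+\infty\}$, with $V(0)<\infty$ and $\kappa:=\int e^{-V}\dd\mu<\infty$, of one of two kinds.
\begin{itemize}
\item {\bf Continuous set--up:} $\mu$ is Lebesgue measure and $e^{-V}$ is continuous. The set of heights is $\cX:=[0,\infty)$.
\item {\bf Discrete set--up:} $\mu$ is counting measure on $\Z$. All heights and displacements are integers, and $\cX:=\{0,1,2,\dots\}$.
\end{itemize}
Given a reward $\gep\ge0$, put $\nu(\dd y):=\ind_{\{y>0\}}\,\mu(\dd y)+\gep\,\delta_0(\dd y)$. The {\sl free} ($a=\rf$) and {\sl constrained} ($a=\rc$) models of length $N$ are the probability measures
\[
\bP^a_{\gep,N}(\dd x):=\frac1{Z^a_{\gep,N}}\prod_{i=1}^{N+\ind_{\{a=\rc\}}}e^{-V(x_i-x_{i-1})}\prod_{i=1}^N\nu(\dd x_i),
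\qquad x_0=x_{N+1}=0 .
\]
We regard them as measures on $[0,\infty)^\N$. The way in which the coordinates after the $N$-th are filled in plays no role.

\subsection{The underlying random walk}\label{sec:rw}

Let $S_n=Y_1+\dots+Y_n$ be the random walk whose steps have $\mu$--density $f:=e^{-V}/\kappa$. Let $f_n$ be the $n$--fold convolution of $f$, defined at every point by the convolution integral. The hypothesis of \cite{CGZ} is
\begin{itemize}
\item[(H)] $\bE[Y_1]=0$, and $t\mapsto\bE[Y_1^2;|Y_1|\le t]$ is slowly varying at infinity.
\end{itemize}
In the discrete set--up we rescale the heights so that the support of $f$ generates $\Z$. In the continuous set--up we make explicit, as is done in \cite[Assumption~1]{BM}, a condition on which \cite{CGZ} relies and which is automatic when $f$ is bounded:
\begin{itemize}
\item[(H$'$)] $f_n(0)<\infty$ for every $n$, and $f_n$ is bounded for some $n$.
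\end{itemize}
Its first half says that the partition functions are finite. Its second half is the hypothesis of the local limit theorem for densities, which \cite{CGZ} applies. Appendix~\ref{app} shows that the theorem is false if this half is dropped.

We use two textbook facts about the walk. First, being centered and nondegenerate, it oscillates: $\sup_nS_n=+\infty$ and $\inf_nS_n=-\infty$ almost surely \cite[\S XII.2]{Fe}. Second, by Gnedenko's local limit theorems \cite[Ths.~4.2.1 and 4.3.1]{IL} there is a slowly varying function $L$ such that $f_n(z)\sim L(n)/\sqrt{2\pi n}$ for every fixed $z$. We only retain that, for all fixed $j\ge0$ and $z$,
\begin{equation}\label{eq:llt}
\lim_{n\to\infty}\frac{f_{n-j}(z)}{f_n(0)}=1,\qquad
\sum_n f_n(0)=\infty,\qquad \sum_n\frac{f_n(0)}n<\infty .
\end{equation}

\subsection{The phase diagram and the thermodynamic limit}

The model has a localization transition at some $\gep_c\in(0,\infty)$. The behavior of the paths was described by Isozaki and Yoshida \cite{IY} for steps in $\{-1,0,1\}$, and by Deuschel, Giacomin and Zambotti \cite{DGZ} for continuous steps of finite variance. The main result of Caravenna, Giacomin and Zambotti \cite[Th.~4.1]{CGZ} is that, for every $\gep\ge0$, the free and constrained measures have a common weak limit. This limit is an irreducible Markov chain, which is positive recurrent for $\gep>\gep_c$, null recurrent for $\gep=\gep_c$ and transient for $\gep<\gep_c$.

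Their proof determines $Z^a_{\gep,N}$ up to a factor $1+o(1)$. For $\gep=0$ it uses cyclic permutations in the continuous set--up, an identity of Alili and Doney \cite{AD} in the discrete one, and the regular variation of the probability of staying positive. For $\gep>0$ it treats the three regimes with three different tools:
\begin{itemize}
\item[(i)] estimates on convolution powers of a heavy tailed law, for $\gep<\gep_c$;
\item[(ii)] Doney's renewal theorem for infinite mean \cite{Do}, for $\gep=\gep_c$;
\item[(iii)] the classical renewal theorem, for $\gep>\gep_c$.
\end{itemize}
This gives the limit of the contact set, over which the excursions are then pasted. For $\gep<\gep_c$ the last excursion is infinite, so the pasting also requires limit theorems for walks conditioned to stay positive. The later accounts of the model in \cite[Ch.~2]{Gi} and \cite[\S2]{BM} rest on the same regime by regime asymptotics.

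\subsection{Outline of the proof}

We prove the whole theorem (Theorem~\ref{th:main} below) without (i)--(iii) and without pasting. The sharp asymptotics and the scaling limits of \cite{CGZ} are separate results, which we neither use nor reprove.

Two observations make the proof short. The first is that lower bounds suffice: if the lower limit of a sequence of probability densities dominates a probability density, then the sequence converges to it. The second is that we never need to know how long a long excursion is. Starting the interface at height $x$ instead of $0$ multiplies the weight of {\sl every} long first excursion by at least the same factor $U(x)$, up to a small error. So there is no need to decide whether it lasts for a time $o(N)$ or almost $N$, which is what (i) and (ii) are able to do.

The steps are as follows.
\begin{itemize}
\item[--] Section~\ref{sec:op} writes down an eigenfunction $h$ of the transfer operator.
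\item[--] Section~\ref{sec:ratio} bounds ratios of partition functions from below by $h$.
\item[--] Section~\ref{sec:inf} deduces the theorem.
\end{itemize}

Several ingredients are classical. The decomposition at the first contact is the renewal structure used in \cite{DGZ,CGZ}. The harmonic function $U$, and the idea of playing a lower bound against it through Fatou's lemma, are taken from Bertoin and Doney \cite{BD}, who treat the free case with $\gep=0$. Identities \eqref{eq:id1} and \eqref{eq:id2} are forms of the Spitzer--Baxter identity. Recursions of this kind were used for local asymptotics by Eppel, by Alili and Doney \cite{AD}, and by Vatutin and Wachtel (see \cite[Lemmas~14 and~16]{VW}). We prove them by rearranging increments, in the tradition of the cyclic lemma. Lemma~\ref{lem:time} is a variant of the ratio theorems for renewal sequences of de Bruijn and Erd\H os \cite{BE} and of Garsia, Orey and Rodemich \cite{GOR}, and its extremal subsequence argument goes back to \cite{EFP}. What is new, as far as we know, is the way these pieces are combined, in particular in Lemma~\ref{lem:space}. All of them are proved below.

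\section{A transfer operator viewpoint}\label{sec:op}

\subsection{The first contact}

For measurable $\varphi:\cX\to[0,\infty]$, with the convention $0\cdot\infty=0$, let
\begin{align*}
K_+\varphi(x)&:=\bE[\varphi(x+Y_1);\,x+Y_1>0],\\
K\varphi(x)&:=\int f(y-x)\,\varphi(y)\,\nu(\dd y)=K_+\varphi(x)+\gep\,f(-x)\,\varphi(0).
\end{align*}
Set $e_1(x):=f(-x)$ and $e_{n+1}:=K_+e_n$. Thus $e_n(x)$ is the weight of the $n$--step paths from $x$ to $0$ that are positive at all intermediate times. For $x=0$ we call these paths {\sl excursions}.

Let $w_0:=1$ in the free case and $w_0:=e_1$ in the constrained case, and put
\[
Z_n:=K^nw_0,\qquad w_n:=K_+^nw_0 .
\]
Up to a power of $\kappa$, $Z_n(x)$ is the partition function of an interface started at height $x$, and $w_n(x)$ is its value for $\gep=0$. Splitting according to the first contact with the wall,
\begin{equation}\label{eq:first}
Z_n(x)=w_n(x)+\gep\sum_{j=1}^ne_j(x)\,Z_{n-j}(0).
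\end{equation}
In particular $Z_n(0)<\infty$, because $e_j(0)\le f_j(0)<\infty$.

Set $\gamma:=\sum_{n\ge1}e_n(0)$. It is at least $f(0)>0$, and Lemma~\ref{lem:zero} will show that it is finite. As in \cite{CGZ}, the critical point is $\gep_c:=1/\gamma$. Define $\lambda:=1$ if $\gep\le\gep_c$. If $\gep>\gep_c$, let $\lambda>1$ be the unique solution of $\gep\sum_ne_n(0)\lambda^{-n}=1$.

\subsection{The eigenfunction}

Let $D_j:=\{S_j\le S_i\ \forall i<j\}$ and $D'_j:=\{S_j<S_i\ \forall i<j\}$ be the events that $j$ is a weak, respectively strict, descending ladder epoch. Both are sure for $j=0$. The function
\[
U(x):=1+\sum_{j\ge1}\bP(D_j,\ x+S_j>0),\qquad x\in\cX,
\]
is the renewal function of the weak ladder heights. These heights vanish with probability $\zeta:=\mu(\{0\})\sum_ne_n(0)$, and $\zeta<1$ because $\bP(Y_1<0)>0$. Hence $U$ is finite, and $U\ge U(0)=1$. Each strict ladder point opens a run of weak ladder points at the same level, of mean size $1/(1-\zeta)$, so that
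\begin{equation}\label{eq:strict}
\sum_{j\ge0}\bP(D_j',\ x+S_j>0)=(1-\zeta)\,U(x),\qquad x>0 .
\end{equation}

The function that will describe the limit is
\begin{equation}\label{eq:h}
h:=g+\theta U,\quad\text{where}\quad g:=\gep\sum_{j\ge1}\lambda^{-j}e_j,\quad \theta:=1-g(0)=(1-\gep\gamma)^+ .
\end{equation}
It satisfies $h(0)=1$ and does not depend on the boundary condition.

\begin{lemma}\label{lem:harm}
We have $K_+U=U$ and $Kh=\lambda h$.
\end{lemma}

\begin{proof}
Let $\sigma:=\min\{i:S_i>0\}$, which is a.s.\ finite. Reversing the order of the first $j$ steps turns $D_j$ into $\{\sigma>j\}$ and preserves $S_j$. Moreover, on $\{\sigma>j\}$ the inequality $x+S_{j+1}>0$ implies $x+Y_{j+1}>0$. Therefore
\begin{align*}
K_+U(x)&=\sum_{j\ge0}\bP(\sigma>j,\ x+S_{j+1}>0)\\
&=\sum_{j\ge0}\bP(\sigma=j+1)+\sum_{j\ge1}\bP(\sigma>j,\ x+S_j>0)=U(x).
\end{align*}
Next, $K_+g+\gep e_1=\lambda g$ by the definition of $e_j$. So $Kh=\lambda g+\theta U$, and this equals $\lambda h$ because $\theta=0$ whenever $\lambda\neq1$.
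\end{proof}

\section{Ratios of partition functions}\label{sec:ratio}

\subsection{The model without reward}

\begin{lemma}\label{lem:zero}
For both boundary conditions $w_n(0)>0$ for large $n$, and
\begin{equation}\label{eq:w}
\lim_{n\to\infty}\frac{w_{n+1}(0)}{w_n(0)}=1,\qquad
\liminf_{n\to\infty}\frac{w_n(x)}{w_n(0)}\ge U(x)\quad(x\in\cX).
\end{equation}
The same relations hold with $e_n$ in place of $w_n$. Moreover $\gamma<\infty$ and $\sum_nn\,e_n(0)=\infty$.
\end{lemma}

\begin{proof}
{\sl The free case.} Here $w_n(x)=\bP(x+S_i>0,\ 1\le i\le n)$, which is positive and nonincreasing in $n$. For $x>0$, splitting at the last time at which the minimum over $[0,n]$ is attained gives
\[
w_n(x)=\sum_{j=0}^n\bP(D_j,\ x+S_j>0)\,w_{n-j}(0)\ge w_n(0)\sum_{j=0}^n\bP(D_j,\ x+S_j>0).
\]
This proves the second relation in \eqref{eq:w}. Since $w_{n+1}=K_+w_n$, Fatou's lemma then gives $\liminf w_{n+1}(0)/w_n(0)\ge K_+U(0)=1$, and the first relation follows.

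\smallskip
{\sl The constrained case.} Here $w_n=e_{n+1}$. We claim that
\begin{align}
n\,e_n(x)&=\sum_{j=0}^{n-1}\bE\big[f_{n-j}(-x-S_j);\ D_j',\ x+S_j>0\big]\qquad(x>0),\label{eq:id1}\\
n\,e_n(0)&=f_n(0)-\mu(\{0\})\sum_{k=1}^{n-1}e_k(0)\,f_{n-k}(0).\label{eq:id2}
\end{align}
Both identities come from the following fact. On the lists of $n$ increments with a given sum $z$, the weight $f(y_1)\cdots f(y_n)\,\mu(\dd y_1)\cdots\mu(\dd y_{n-1})$ has total mass $f_n(z)$ and is invariant under permutations.

The left side of \eqref{eq:id1} weighs the paths counted by $e_n(x)$ with a marked time $t\in\{0,\dots,n-1\}$. Let $j$ be the first time at which the minimum over $[0,t]$ is attained, and cut the increments at $j$ and $t$ into three blocks $A,B,C$. For given $j\le t$ the constraints are exactly these:
\begin{itemize}
\item $A$ ends at a strict minimum, at a height $m=x+S_j>0$;
\item $B$ never goes below its starting point, $C$ ends at a strict minimum, and together they descend by $m$.
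\end{itemize}
Exchange $B$ and $C$. The second condition says that $CB$ is a path of $n-j$ steps from $0$ to $-m$ that first attains its minimum at time $n-t$. As $t$ runs over $\{j,\dots,n-1\}$ this time runs over $\{1,\dots,n-j\}$, which covers all possibilities because $m>0$. The sum over $t$ is thus $f_{n-j}(-m)$, and \eqref{eq:id1} follows.

For \eqref{eq:id2}, consider the $n$--step bridges from $0$ to $0$, of total weight $f_n(0)$. Those whose minimum over $\{0,\dots,n-1\}$ is attained only once are the $n$ cyclic shifts of the excursions, and they weigh $n\,e_n(0)$. The other bridges have weight zero in the continuous set--up. In the discrete set--up, delete from such a bridge the piece between the first two visits to its minimum, and let $k\le n-1$ be the length of this piece. We obtain an arbitrary excursion of length $k$ and an arbitrary bridge of length $n-k$. Inserting the former at the first minimum of the latter undoes the operation. This proves \eqref{eq:id2}.

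Now let $c_n:=(1-\zeta)f_n(0)/n$, so that $c_{n+1}/c_n\to1$ by \eqref{eq:llt}. We apply Fatou's lemma three times. In \eqref{eq:id1}, together with \eqref{eq:llt} and \eqref{eq:strict}, it gives
\[
\liminf_{n\to\infty}\,e_n(x)/c_n\ge U(x)\qquad(x>0).
\]
In $e_{n+1}(0)=K_+e_n(0)$ it then gives $\liminf e_n(0)/c_n\ge K_+U(0)=1$. In \eqref{eq:id2} it gives $\limsup e_n(0)/c_n\le1$. Hence $e_n(0)\sim c_n$, and all the assertions follow from this, the last display and \eqref{eq:llt}.
\end{proof}

\subsection{Changing the length}

\begin{lemma}\label{lem:time}
For every $\gep\ge0$ and both boundary conditions, $Z_{n+1}(0)/Z_n(0)\to\lambda$.
\end{lemma}

\begin{proof}
For $\gep=0$ this is \eqref{eq:w}, so let $\gep>0$. Write $z_n:=Z_n(0)$, $b_n:=w_n(0)$ and $p_k:=\gep e_k(0)$. By \eqref{eq:first}, $z_n>0$ and $r_n:=z_{n+1}/z_n\ge p_1>0$. Moreover, for $n>M$,
\begin{align*}
z_n-\sum_{k=1}^{M}p_kz_{n-k}&=b_n+\sum_{k=M+1}^np_k\,z_{n-k},\\
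z_{n+1}-\sum_{k=1}^{M+1}p_kz_{n+1-k}&=b_{n+1}+\sum_{k=M+1}^np_{k+1}\,z_{n-k}.
\end{align*}
By Lemma~\ref{lem:zero}, for large $M$ the right sides agree term by term up to a factor in $[1-\eta_M,1+\eta_M]$, where $\eta_M\to0$. So they differ by at most $\eta_Mz_n$. Dividing by $z_n$,
\begin{equation}\label{eq:r}
\bigg|\,r_n-\sum_{k=1}^{M+1}\frac{p_k}{r_{n-1}\cdots r_{n-k+1}}-\Big(1-\sum_{k=1}^M\frac{p_k}{r_{n-1}\cdots r_{n-k}}\Big)\bigg|\le\eta_M ,
\end{equation}
and the term in parentheses lies in $[0,1]$. Since all $r_i\ge p_1$, this shows that $(r_n)$ is bounded. Let $\underline r$ and $\overline r$ be its lower and upper limits.

Call $(\rho_k)_{k\ge0}$ a {\sl profile} if there are $n_i\to\infty$ such that $r_{n_i-k}\to\rho_k$ for every $k$. By diagonal extraction, every limit point of $(r_n)$ occurs as $\rho_0$ in some profile, and as $\rho_1$ in some profile. Removing the first term of a profile leaves a profile. Letting $i\to\infty$ and then $M\to\infty$ in \eqref{eq:r}, every profile satisfies
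\begin{equation}\label{eq:avg}
\rho_0=\sum_{k\ge1}\pi_k\rho_k+\Big(1-\sum_{k\ge1}\pi_k\Big),\qquad
\pi_k:=\frac{p_k}{\rho_1\cdots\rho_k},\qquad\sum_{k\ge1}\pi_k\le1 .
\end{equation}
Thus $\rho_0$ is an average of the numbers $\rho_k\in[\underline r,\overline r]$ and of the number $1$.

Suppose that $\rho_0=\overline r>1$ or that $\rho_0=\underline r<1$. Then $\rho_0$ is extremal among the numbers being averaged, so $\sum_k\pi_k=1$ and, as $\pi_1>0$, also $\rho_1=\rho_0$. Repeating this for the shifted profiles we get $\rho_k=\rho_0$ for all $k$, whence
\[
\sum_{k\ge1}p_k\,\rho_0^{-k}=1 .
\]
For $\rho_0>1$ this means that $\rho_0=\lambda$. For $\rho_0<1$ it is impossible, because $p_{k+1}/p_k\to1$. Hence $1\le\underline r\le\overline r\le\lambda$, which settles the case $\lambda=1$. If $\lambda>1$, take a profile with $\rho_1=\underline r$. Then $1\ge\sum_k\pi_k\ge(\lambda/\underline r)\sum_kp_k\lambda^{-k}=\lambda/\underline r$, so $\underline r=\lambda$.
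\end{proof}

\subsection{Changing the starting point}

\begin{lemma}\label{lem:space}
For every $\gep\ge0$, $x\in\cX$ and both boundary conditions,
\[
\liminf_{n\to\infty}\,Z_n(x)/Z_n(0)\ge h(x).
\]
\end{lemma}

\begin{proof}
Fix $0<u<U(x)$. By Lemma~\ref{lem:zero}, if $M$ is large then $e_j(x)\ge u\,e_j(0)$ and $w_j(x)\ge u\,w_j(0)$ for all $j>M$. Comparing \eqref{eq:first} at $x$ and at $0$, we get for $n>M$
\[
Z_n(x)\ge\gep\sum_{j=1}^Me_j(x)Z_{n-j}(0)+u\Big(Z_n(0)-\gep\sum_{j=1}^Me_j(0)Z_{n-j}(0)\Big).
\]
Divide by $Z_n(0)$ and let $n\to\infty$, using Lemma~\ref{lem:time}. Then let $M\to\infty$ and $u\uparrow U(x)$. The resulting lower bound is $g(x)+U(x)(1-g(0))=h(x)$.
\end{proof}

\section{Infinite volume measures}\label{sec:inf}

We use the standard vocabulary for chains on a general state space \cite{MT}. A chain is {\sl $\nu$--irreducible} if from every point it can reach every set of positive $\nu$--measure. It is {\sl transient} if the state space is a countable union of sets whose expected number of visits is bounded uniformly in the starting point. Let $\cX_h:=\{x\in\cX:h(x)<\infty\}$. We shall see that $\nu(\cX\setminus\cX_h)=0$, so that $\cX_h=\cX$ in the discrete set--up.

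\begin{theorem}[{\cite[Th.~4.1]{CGZ}}, with an explicit kernel]\label{th:main}
Let $\gep\ge0$, let $h$ be given by \eqref{eq:h}, and let $\bP_\gep$ be the law of $(X_n)_{n\ge1}$, where $X$ is the Markov chain on $\cX_h$ with $X_0=0$ and transition kernel
\[
\Pi(x,\dd y):=\frac{f(y-x)\,h(y)}{\lambda\,h(x)}\,\nu(\dd y).
\]
For $a=\rf$ and for $a=\rc$, every finite dimensional marginal of $\bP^a_{\gep,N}$ converges in total variation to that of $\bP_\gep$ as $N\to\infty$. In particular $\bP^a_{\gep,N}\to\bP_\gep$ weakly on $[0,\infty)^\N$. The chain is $\nu$--irreducible. It is positive recurrent for $\gep>\gep_c$, null recurrent for $\gep=\gep_c$, and transient for $\gep<\gep_c$.
\end{theorem}

\begin{proof}
{\sl The chain is well defined and irreducible.} For any $x,y\in\cX$ there is an $n$ such that the $n$--step paths from $x$ to $y$ with positive intermediate heights have positive weight. If $x=y$, a single step will do. Otherwise, in the continuous set--up $f>0$ near $0$, so we can follow the segment from $x$ to $y$ by small steps. In the discrete set--up the support of $f$ contains steps of both signs, so it generates $\Z$ as a semigroup. We write $y-x$ as a sum of nonzero steps and take the upward ones first.

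Consequently $\sum_{n\ge1}K^n\ind_\Gamma(x)>0$ for all $x$ whenever $\nu(\Gamma)>0$. Since $K^nh(0)=\lambda^n<\infty$ by Lemma~\ref{lem:harm}, we get $\nu(\cX\setminus\cX_h)=0$. Also $h>0$: either $\theta>0$, or else $\gep>0$ and then $g>0$ by the preceding paragraph with $y=0$. So $\Pi$ is a Markov kernel on $\cX_h$, again by Lemma~\ref{lem:harm}. It is $\nu$--irreducible because $\Pi^n(x,\Gamma)=K^n(h\ind_\Gamma)(x)/(\lambda^nh(x))$.

\smallskip
{\sl Convergence.} Fix $k$. With respect to $\nu^{\otimes k}$, the densities of $(x_1,\dots,x_k)$ under $\bP^a_{\gep,N}$ and under $\bP_\gep$ are
\[
\psi_N=\frac{Z_{N-k}(x_k)}{Z_N(0)}\prod_{i=1}^kf(x_i-x_{i-1}),\qquad
\psi=\frac{h(x_k)}{\lambda^k}\prod_{i=1}^kf(x_i-x_{i-1}).
\]
Lemmas~\ref{lem:time} and~\ref{lem:space} give $\liminf_N\psi_N\ge\psi$. Both densities integrate to $1$, so by dominated convergence (Scheff\'e's argument)
\[
\int|\psi-\psi_N|\,\dd\nu^{\otimes k}=2\int(\psi-\psi_N)^+\,\dd\nu^{\otimes k}\longrightarrow0 .
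\]

\smallskip
{\sl Recurrence.} Let $T:=\inf\{n\ge1:X_n=0\}$, and write $P_x$ for the law of the chain started at $x$. The factors $h$ telescope along a path, so
\begin{equation}\label{eq:T}
P_x(T=j)=\gep\,\lambda^{-j}e_j(x)/h(x),\qquad P_x(T<\infty)=g(x)/h(x).
\end{equation}
If $\gep\ge\gep_c$ then $h=g$. The point $0$ is thus hit almost surely from everywhere, and the chain is (Harris) recurrent. The mean return time to $0$ is $\gep\sum_jj\lambda^{-j}e_j(0)$. It is finite for $\gep>\gep_c$, when $\lambda>1$, and by Lemma~\ref{lem:zero} it is infinite for $\gep=\gep_c$, when $\lambda=1$.

\smallskip
{\sl Transience.} If $\gep<\gep_c$ then $\lambda=1$ and $h\ge\theta>0$. As $P_0(T<\infty)=1-\theta$, the expected number of visits to $0$ is at most $1/\theta$ from any starting point. The rest of $\cX_h$ is covered by the sets $\Gamma_R:=\{y:0<y\le R,\ h(y)\le R\}$, $R\in\N$. The expected number of visits to $\Gamma_R$ before time $T$ is
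\[
\frac1{h(x)}\sum_{n\ge0}K_+^n(h\ind_{\Gamma_R})(x)\le\frac R\theta\sum_{n\ge0}K_+^n\ind_{(0,R]}(x).
\]
The right side is bounded in $x$, because from any point of $(0,R]$ the walk becomes negative within a fixed number of steps with probability bounded away from zero. By the Markov property at the visits to $0$, the expected total number of visits to $\Gamma_R$ is bounded as well.
\end{proof}

\subsection{More on the limit and on the hypotheses}

Formula \eqref{eq:T} with $x=0$ recovers the law of the limiting contact set found in \cite[Prop.~4.2]{CGZ}. For $\gep<\gep_c$ it also gives $P_x(T=\infty)=\theta U(x)/h(x)$. After its last contact the interface therefore moves with the kernel $\ind_{\{y>0\}}f(y-x)\,U(y)\,\mu(\dd y)/U(x)$, that is, as the walk conditioned to stay positive.

Hypothesis (H) entered only through the oscillation of the walk and \eqref{eq:llt}. In the discrete set--up it can be weakened to $\bE[Y_1]=0$, with $Y_1$ nondegenerate. Indeed, for a centered walk on $\Z$ with $f(0)>0$ whose steps generate $\Z$, the first relation in \eqref{eq:llt} is the Chung--Erd\H os ratio limit theorem \cite{CE}, \cite[\S5]{Sp}. The second is the recurrence of the walk \cite[\S2]{Sp}. The third served only to prove $\gamma<\infty$, and on $\Z$ we have $\gamma=\zeta<1$.

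\appendix

\section{The boundedness condition}\label{app}

This appendix is not needed for the proof. It shows that the second half of (H$'$) cannot be omitted from the theorem. Let $\phi_s(y):=s^{-1}(1-|y|/s)^+$ and $d_k:=((k+1)!)^2$. Given widths $s_k\in(0,1]$, put
\[
e^{-V(y)}:=\phi_1(y)+\sum_{k\ge2}\frac{2^{-k}}{(kd_k)^2}\Big(k\,\phi_{s_k}(y-d_k)+\phi_{s_k}(y+kd_k)\Big).
\]
This function is continuous and positive at $0$, and the steps are centered with finite variance. Say that a step has level $k$ if it lies in the support of the $k$-th summand, and level $1$ if it lies in $[-1,1]$.

Consider a bridge of $n\le\ell+1$ steps whose highest level is $\ell\ge2$, with $i$ rises and $j$ falls of that level. Then $|i-\ell j|\,d_\ell\le(\ell+1)\ell\,d_{\ell-1}<d_\ell$, which forces $i=\ell$, $j=1$ and $n=\ell+1$. So a bridge of $k+1$ steps uses no level above $k$, and in particular $f_n(0)<\infty$ for all $n$.

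The excursions of $k+1$ steps that use level $k$ consist of $k$ rises followed by one fall. Their weight, computed with $e^{-V}$, is $C_k/s_k$, where $C_k>0$ does not depend on $s_k$. The weight of the other excursions depends only on $s_2,\dots,s_{k-1}$. Choosing the $s_k$ successively small enough, we obtain $\bP^\rc_{0,k}(x_1\ge d_k-1)\to1$. Hence the sequence $(\bP^\rc_{0,N})_N$ is not tight.

\end{document}
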